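\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand\HH{\mathbb{H}}
\newcommand\NN{\mathbb{N}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Asymptotic moments and hyperbolic counting]{Short Proofs for Asymptotic Moments\\ and Hyperbolic Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Cherubini's theorem on the asymptotic
moments of $(p,\beta)$-functions, and remove its extra hypothesis for odd $p$.
The proof rests on one estimate for a dyadic block of frequencies, which also
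gives the optimal exponent for the tails of the limiting distribution.
We then derive his variance bound in the hyperbolic circle problem from
Plancherel's theorem, without squaring a spectral expansion, and recover his
results on integrated remainders.
\end{abstract}

\maketitle

\section{Introduction}

Many remainders in analytic number theory behave, after normalization, like
trigonometric series that fail to converge absolutely. For instance, under the
Riemann hypothesis the function
\[
e^{-y/2}\Big(\sum_{n\le e^y}\Lambda(n)-e^y\Big)
\quad\text{is approximated by}\quad
-2\Re\sum_{0<\gamma\le X}\frac{e^{i\gamma y}}{1/2+i\gamma},
\]
where $\gamma$ runs over the ordinates of the zeros of $\zeta$.
Wintner \cite{W} showed that it then has a limiting distribution and moments of
all orders. Heath-Brown \cite{HB} obtained the distribution and the first nine
moments in the circle and divisor problems. Akbary, Ng, and Shahabi \cite{ANS}
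gave a general criterion for the distribution and the second moment to exist,
and Cherubini \cite{C} treated the higher moments for the following class.

\begin{definition}
Let $p\ge1$ and $\beta\in\RR$. Given real numbers
$0<\lambda_1<\lambda_2<\cdots$ tending to infinity and complex numbers $r_j$, put
\[
S_X(y)=2\Re\sum_{\lambda_j\le X}r_je^{i\lambda_jy}.
\]
A measurable $\phi:[0,\infty)\to\RR$ is a \emph{$(p,\beta)$-function} if there are
such sequences, a number $y_0>0$, and a non-decreasing function $X(Y)\to\infty$,
for which $\phi\in L^p([0,y_0])$,
\begin{equation}\label{approx}
\lim_{Y\to\infty}\frac1Y\int_{y_0}^Y|\phi(y)-S_{X(Y)}(y)|^p\,dy=0,
\end{equation}
and
\begin{equation}\label{short}
\sum_{T\le\lambda_j\le T+1}|r_j|\ll T^{-\beta}\qquad(T\ge1).
\end{equation}
\end{definition}

Since $\lambda_j\to\infty$, it is equivalent to ask for \eqref{short} only for
large $T$. Our main purpose is to give a simple proof of the next theorem,
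in which $\lambda_{-j}=-\lambda_j$ and $r_{-j}=\overline{r_j}$.

\begin{theorem}\label{moments}
Suppose that $p\in\NN$ and $\beta>1-1/p$. For every $(p,\beta)$-function $\phi$
and every integer $1\le n\le p$, the limit
\[
L_n=\lim_{Y\to\infty}\frac1Y\int_0^Y\phi(y)^n\,dy
\]
exists. Its value is the sum of the absolutely convergent series
\begin{equation}\label{series}
\sum_{\substack{j_1,\dots,j_n\in\ZZ\setminus\{0\}\\
\lambda_{j_1}+\cdots+\lambda_{j_n}=0}}r_{j_1}\cdots r_{j_n}.
\end{equation}
\end{theorem}

\begin{remark}
This is \cite[Th.~1.3 and Prop.~2.1]{C}, except that for odd $p>1$ it is also
assumed there that $\sup_{y_0\le y\le Y}|\phi(y)-S_{X(Y)}(y)|\to0$.

The proof in \cite{C} expands $S_{X(Y)}^n$ over $n$-tuples of frequencies.
As $X(Y)$ grows with $Y$, the tuples with non-zero sum must be controlled. This
is done by sorting them by signs, bounding iterated convolutions by induction,
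and estimating a double series. Even and odd $p$ are then handled separately.
We instead replace $X(Y)$ by a constant before taking any power. This involves
only pairs of frequencies, whatever the value of $p$, and all the steps just
listed disappear.
\end{remark}

\begin{remark}
Approximation in mean by a fixed trigonometric polynomial is the classical route
to such results, see \cite{W,HB,RS}. The closest earlier work is
\cite[Th.~1.2(a)]{ANS}, which is essentially the case $p=2$ of
Proposition~\ref{key} below. That case is also used in \cite[\S3]{C}, for the
distribution. We pass to $p>2$ by comparing $L^2$ and $L^\infty$ bounds on dyadic
blocks, a device familiar from Littlewood--Paley theory. The resulting
inequality \eqref{tail} is not new in harmonic analysis, as it also follows from
the Hausdorff--Young theorem for amalgams \cite{H,FS}. Our proof needs neither
that theorem nor any interpolation theorem.
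\end{remark}

A probability measure $\mu$ on $\RR$ is the \emph{limiting distribution} of $\phi$
if $Y^{-1}\int_0^Yf(\phi(y))\,dy\to\int f\,d\mu$ for all bounded continuous $f$.
The estimate behind Theorem~\ref{moments} also gives the following.

\begin{theorem}\label{distribution}
For $p\ge2$ and $\beta>1/2$, every $(p,\beta)$-function has a limiting
distribution $\mu$. Its support is compact if $\beta>1$. Otherwise, for $R\ge1$
and some $c>0$,
\[
\mu(\{|x|\ge R\})\ll
\begin{cases}
R^{-1/(1-\beta)}&\text{if }\beta<1,\\
e^{-cR}&\text{if }\beta=1.
\end{cases}
\]
\end{theorem}

\begin{corollary}\label{agree}
If moreover $\beta>1-1/p$, then $L_n=\int_\RR x^n\,d\mu$ for all integers
$1\le n\le p$.
\end{corollary}

\begin{remark}
In \cite[Th.~1.10 and Cor.~1.14]{C} the tail exponent is $(\beta-1/2)/(1-\beta)$,
and the corollary requires $\beta>1-1/(2p+4)$. The exponent $1/(1-\beta)$ is
optimal. Indeed, for $1/2<\beta<1$ the periodic function
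$2\sum_{j\ge1}j^{-\beta}\cos jy$ is a $(2,\beta)$-function by Parseval's identity,
and it is asymptotic to a positive multiple of $y^{\beta-1}$ as $y\to0^+$
\cite[Ch.~V, \S2]{Z}.
\end{remark}

\subsection{Applications to the hyperbolic circle problem}

Let $\Gamma\le\mathrm{PSL}(2,\RR)$ be a cofinite Fuchsian group, and write $d$ and
$dA$ for distance and area in the hyperbolic plane $\HH$. For $z,w\in\HH$ put
\[
N(s,z,w)=\#\{\gamma\in\Gamma:\ d(z,\gamma w)\le s\},\qquad E=N-M,
\]
where $M$ is the complete main term of \cite{C}, recalled in \eqref{main}.
The second part of that paper establishes two theorems on $E$
\cite[Th.~1.15 and 1.19]{C}, and we shorten their proofs too.

\begin{theorem}\label{variance}
For fixed $\Gamma,z,w$ and all $T\ge2$,
\[
\int_T^{T+1}e^{-s}|E(s,z,w)|^2\,ds\ll T.
\]
\end{theorem}

\begin{remark}
Chamizo \cite{Ch} had obtained $O(T^2)$. The bound has since been lowered to
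$O(T^{3/4})$ for the modular group at certain pairs of Heegner points \cite{CCLR}.
For cocompact groups, Chatzakos and Dimakis \cite{CD} obtain $O(\log T)$ for
almost all pairs of points, and show that the integral is unbounded when $z=w$.
\end{remark}

\begin{remark}
In \cite{C}, $N$ is placed between two kernels smoothed by hyperbolic convolution.
Their main terms are compared with $M$, and their spectral expansions are squared
and estimated in three ranges, for both the discrete and the continuous spectrum.
From the same standard spectral facts, we bound the Fourier transform of $E$
itself, cut off near $s=T$. This needs no smoothing parameter and only a single
sum over the spectrum. It is a local form of the use of Parseval's formula in
the divisor problem \cite[\S12.5]{T}.
\end{remark}

For cocompact $\Gamma$, the integrated remainders are
\begin{gather*}
G_1(s,z)=e^{-s}\int_{\Gamma\backslash\HH}|E(s,z,w)|^2\,dA(w),\qquad
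G_2(s)=\int_{\Gamma\backslash\HH}G_1(s,z)\,dA(z),\\
G_3(s,z)=e^{-s/2}\int_0^sE(x,z,z)\,dx.
\end{gather*}

\begin{theorem}\label{integrated}
Fix a cocompact $\Gamma$ and a point $z$. Each $G_i$ is a bounded function of
$s\ge0$ with a compactly supported limiting distribution. All its asymptotic
moments exist and equal the moments of that distribution.
\end{theorem}

\section{Asymptotic moments}

For $q\ge1$ and $Y\ge y_0+1$ we write
\[
\|f\|_{q,Y}=\Big(\frac1Y\int_{y_0}^Y|f(y)|^q\,dy\Big)^{1/q},\qquad
\|f\|_q=\limsup_{Y\to\infty}\|f\|_{q,Y}.
\]
Both quantities satisfy the triangle inequality and are non-decreasing in $q$.
Since $\phi\in L^p([0,y_0])$, the interval $[0,y_0]$ affects none of the limits below.

\begin{prop}\label{key}
Let $\phi$ be a $(p,\beta)$-function, with $p\ge2$ real and $\eta=\beta-1+1/p>0$.
Then $\|\phi-S_T\|_p\ll T^{-\eta}$ for $T\ge1$.
\end{prop}

\begin{proof}
Let $U\ge1$, and let $D(y)=\sum r_je^{i\lambda_jy}$ be a sum over any set of
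frequencies in $(U,2U]$. By \eqref{short},
\[
\sup|D|\le\sum|r_j|\ll U^{1-\beta}.
\]
Since $e^{1-|y|/Y}\ge1$ on $[y_0,Y]$, we also have
\[
\|D\|_{2,Y}^2\le\frac1Y\int_\RR|D(y)|^2e^{1-|y|/Y}\,dy
=2e\sum_{j,k}\frac{r_j\overline{r_k}}{1+Y^2(\lambda_j-\lambda_k)^2}.
\]
For fixed $j$ and $m\in\ZZ$, the terms with $m\le\lambda_k-\lambda_j<m+1$ satisfy
$\sum|r_k|\ll U^{-\beta}$, again by \eqref{short}. As $Y\ge1$, it follows that
\[
\|D\|_{2,Y}^2\ll\sum_j|r_j|\sum_{m\in\ZZ}\frac{U^{-\beta}}{1+m^2}\ll U^{1-2\beta}.
\]
Therefore
\[
\|D\|_{p,Y}^p\le(\sup|D|)^{p-2}\,\|D\|_{2,Y}^2
\ll U^{(p-2)(1-\beta)+1-2\beta}=U^{-p\eta}.
\]
Adding the blocks with $U=T,2T,4T,\dots$ gives
\begin{equation}\label{tail}
\|S_X-S_T\|_{p,Y}\ll T^{-\eta},
\end{equation}
uniformly in $X\ge T\ge1$ and in $Y$. Now take $X=X(Y)$, let $Y\to\infty$, and
use \eqref{approx}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{moments}]
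Let $p\ge2$. By the proposition, $\|\phi\|_p<\infty$ and $\|S_T\|_p\ll1$.
From $|a^n-b^n|\le n|a-b|(|a|+|b|)^{n-1}$ and H\"older's inequality,
\[
\|\phi^n-S_T^n\|_1\le n\,\|\phi-S_T\|_n\big(\|\phi\|_n+\|S_T\|_n\big)^{n-1}
\ll T^{-\eta}.
\]
The trigonometric polynomial $S_T^n$ has a mean value, namely its constant term
$L_n(T)$, which is the part of \eqref{series} with all $|\lambda_{j_i}|\le T$.
So the upper and lower limits of $Y^{-1}\int_0^Y\phi^n$ are both
$L_n(T)+O(T^{-\eta})$. Letting $T\to\infty$ shows that they coincide and that
$L_n=\lim L_n(T)$.

For absolute convergence, let $S_X^*$ be $S_X$ with each $r_j$ replaced by $|r_j|$.
The proof of \eqref{tail} used only \eqref{short}, so $\|S_X^*\|_p\ll1$.
The constant term of $(S_X^*)^n$ is therefore bounded in $X$, and it is the
corresponding partial sum of the absolute values in \eqref{series}.

If $p=1$, then $\beta>0$, and termwise integration gives
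\[
\Big|\int_{y_0}^YS_X(y)\,dy\Big|\le4\sum_{j\ge1}\frac{|r_j|}{\lambda_j}
\ll\sum_{m\ge1}m^{-1-\beta}\ll1.
\]
By \eqref{approx} we get $L_1=0$, and the sum \eqref{series} is empty.
\end{proof}

\section{Limiting distribution}\label{sec:dist}

Let $\mu_Y$ be the image under $\phi$ of the uniform probability measure on $[0,Y]$.

\begin{proof}[Proof of Theorem \ref{distribution}]
As $\phi$ is a $(2,\beta)$-function, Proposition~\ref{key} gives
$\|\phi-S_T\|_2\ll T^{1/2-\beta}$. The existence of $\mu$ follows in the usual
way (compare \cite{RS,ANS}). The function $S_T$ is bounded and all its powers have
mean values. By the Weierstrass approximation theorem, so does $f(S_T)$ for every
continuous $f$. If $f$ is bounded and Lipschitz, then $\|f(\phi)-f(S_T)\|_1\to0$
as $T\to\infty$, so $\int f\,d\mu_Y$ converges. For large $Y$ the measures $\mu_Y$
have bounded second moments, hence are tight. Thus they converge weakly to a
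probability measure $\mu$.

Put $B(T)=4\sum_{0<\lambda_j\le T}|r_j|$, and suppose that $R\ge B(T)$. Then
$|S_T|\le R/2$, so $|\phi|\le2|\phi-S_T|$ wherever $|\phi|>R$. Hence
\begin{equation}\label{ui}
\limsup_{Y\to\infty}\int_{|x|>R}|x|^q\,d\mu_Y\le2^q\|\phi-S_T\|_q^q
\qquad(1\le q\le p).
\end{equation}
Taking $q=2$ and using weak convergence on the open set $\{|x|>R\}$, we obtain
\[
\mu(\{|x|>R\})\ll R^{-2}T^{1-2\beta}.
\]
Let $R$ be large. If $\beta<1$, then $B(T)\ll T^{1-\beta}$, so we may take
$T\asymp R^{1/(1-\beta)}$, and the bound becomes $R^{-1/(1-\beta)}$.
If $\beta=1$, then $B(T)\ll\log 2T$, and we take $T=e^{cR}$ with $c$ small.
If $\beta>1$, then $B$ is bounded and we let $T\to\infty$.
Replacing $R$ by $R/2$ covers the closed set $\{|x|\ge R\}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{agree}]
For $q=p$, the right side of \eqref{ui} tends to zero as $T\to\infty$, by
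Proposition~\ref{key}. So the left side tends to zero as $R\to\infty$. By lower
semicontinuity, it also bounds $\int_{|x|>R}|x|^p\,d\mu$. For $R\ge1$, the bounded
continuous function $\max(-R,\min(x,R))^n$ differs from $x^n$ by at most
$|x|^p\mathbf 1_{|x|>R}$. Apply weak convergence to it and let $R\to\infty$.
\end{proof}

\section{Applications to hyperbolic counting}

We fix $\Gamma,z,w$, allow implied constants to depend on them, and write $N(s)$,
$M(s)$, $E(s)$. Let $u_j$ be an orthonormal basis of eigenfunctions for the
discrete spectrum, with eigenvalues $1/4+t_j^2$. We call $j$ \emph{small} if
$t_j\in i[0,1/2]$. There are finitely many small $j$, and the others have $t_j>0$.
Set
\[
b_j=u_j(z)\overline{u_j(w)},\qquad
\Phi(t)=\frac1{4\pi}\sum_{\mathfrak a}
E_{\mathfrak a}(z,\tfrac12+it)\overline{E_{\mathfrak a}(w,\tfrac12+it)},
\]
where $E_{\mathfrak a}$ is the Eisenstein series of the cusp $\mathfrak a$.
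These series are regular on the critical line \cite[Ch.~6]{I}, so $\Phi$ is
smooth on $\RR$. The main term is
\begin{equation}\label{main}
M(s)=\sum_{j\text{ small}}m_j(s)b_j+4\pi\Phi(0)e^{s/2},
\end{equation}
where
\[
m_j(s)=
\begin{cases}
\sqrt\pi\,\dfrac{\Gamma(|t_j|)}{\Gamma(3/2+|t_j|)}\,e^{s(1/2+|t_j|)}&\text{if }t_j\ne0,\\[8pt]
4(s+2\log2-2)\,e^{s/2}&\text{if }t_j=0.
\end{cases}
\]

\subsection{Spectral input}

We quote three standard facts, all of which are also quoted in \cite{C}.

\smallskip\noindent
(a) \emph{Pretrace formula} \cite[Th.~7.4]{I}. If $k$ is a smooth point-pair
invariant that vanishes at large distances, and $h$ is its
Selberg--Harish-Chandra transform, then
\[
\sum_{\gamma\in\Gamma}k(z,\gamma w)=\sum_jh(t_j)b_j+\int_\RR h(t)\Phi(t)\,dt.
\]

\noindent
(b) \emph{Unit intervals of the spectrum} \cite[\S13.2]{I}. For integers $m\ge1$,
\begin{equation}\label{weyl}
\sum_{m-1<t_j\le m}|b_j|+\int_{m-1<|t|\le m}|\Phi(t)|\,dt\ll m.
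\end{equation}
The reference has $z=w$, and the general case follows by Cauchy--Schwarz.

\smallskip\noindent
(c) \emph{Transform of a ball} \cite[(2.10), Lemmas 2.1 and 2.2]{PR}.
The indicator function of $d(z,w)\le s$ has transform
\[
h_s(t)=\int_{-s}^sg_s(x)e^{itx}\,dx,\qquad g_s(x)=2^{3/2}(\cosh s-\cosh x)^{1/2},
\]
and for small $j$ we have
\begin{equation}\label{small}
h_s(t_j)=m_j(s)+o(e^{s/2})\qquad(s\to\infty).
\end{equation}

For $f\in C_c^\infty(0,\infty)$, the kernel $k(z,w)=\int_{d(z,w)}^\infty f(s)\,ds$
is constant near the diagonal, so it satisfies the hypotheses of (a). It is an
integral of indicator functions of balls, and Fubini's theorem gives
\begin{equation}\label{weak}
\int_0^\infty f(s)N(s)\,ds=\sum_jH(t_j)b_j+\int_\RR H(t)\Phi(t)\,dt,
\end{equation}
where $H(t)=\int_0^\infty f(s)h_s(t)\,ds$.

The next formula is due to Phillips and Rudnick \cite[proof of Lemma~2.5]{PR}.

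\begin{lemma}\label{transform}
For $s\ge1$ and $t>0$ we have $e^{-s/2}h_s(t)=2\Re\big(e^{ist}I(s,t)\big)$, where
\[
I(s,t)=-2i\int_0^\infty(1-e^{iv})^{1/2}(1-e^{-2s-iv})^{1/2}e^{-tv}\,dv.
\]
Moreover $I\ll t^{-3/2}$, and $\partial_sI,\ \partial_s^2I\ll e^{-2s}t^{-3/2}$.
\end{lemma}

\begin{proof}
We have $e^{-s/2}g_s(x)=2(1-e^{x-s})^{1/2}(1-e^{-x-s})^{1/2}$. With principal
branches, this is holomorphic in the strip $|\Re x|<s$, and bounded and continuous
on its closure. Move the path $[-s,s]$ to the half-lines $x=\pm s+iv$, $v\ge0$.
They contribute $e^{ist}I(s,t)$ and its conjugate. The bounds follow by
differentiating under the integral and using $|1-e^{iv}|\le v$.
\end{proof}

\subsection{Proof of Theorem \ref{variance}}

Fix a real $\chi\in C_c^\infty(-1,2)$ equal to $1$ on $[0,1]$, and put
\[
F(s)=\chi(s-T)e^{-s/2}E(s),\qquad \widehat F(\xi)=\int_\RR F(s)e^{-i\xi s}\,ds.
\]
By Plancherel's theorem, it suffices to show that $\int_\RR|\widehat F|^2\ll T$.

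\subsubsection{High frequencies}
The function $N$ is non-decreasing. It is $O(e^s)$, because small discs about the
points of $\Gamma w$ are disjoint and a ball of radius $s$ has area $O(e^s)$.
Also $M,M'\ll e^s$. Hence $F$ has total variation $O(e^{T/2})$, so
$\widehat F(\xi)\ll e^{T/2}/|\xi|$ and
\begin{equation}\label{high}
\int_{|\xi|>e^T}|\widehat F(\xi)|^2\,d\xi\ll1.
\end{equation}

\subsubsection{Low frequencies}
Fix $\omega\in C_c^\infty(\RR)$ equal to $1$ on $[-1,1]$. Define $F^*$ like $F$,
but with $M$ replaced by
\[
M^*(s)=\sum_{j\text{ small}}h_s(t_j)b_j+\int_\RR h_s(t)\omega(t)\Phi(t)\,dt.
\]
The integral equals $\int_{-s}^sg_s(x)\widehat{\omega\Phi}(-x)\,dx$. It is
$O(e^{s/2})$, since $0\le g_s\le2e^{s/2}$ and $\widehat{\omega\Phi}$ is integrable.
With \eqref{small} this gives $M^*-M\ll e^{s/2}$. Thus $F-F^*$, and with it
$\widehat F-\widehat{F^*}$, has norm $O(1)$ in $L^2(\RR)$.

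Now apply \eqref{weak} with $f(s)=\chi(s-T)e^{-s/2-i\xi s}$. We get
\[
\widehat{F^*}(\xi)=\sum_{t_j>0}H(t_j)b_j+\int_\RR H(t)(1-\omega(t))\Phi(t)\,dt,
\]
where only values of $t$ bounded away from zero occur. The function $H$ is even,
and for $t>0$ Lemma~\ref{transform} gives
\[
H(t)=\int_\RR\chi(s-T)\Big(I(s,t)e^{is(t-\xi)}+\overline{I(s,t)}e^{-is(t+\xi)}\Big)ds
\ll\frac{t^{-3/2}}{1+(t-|\xi|)^2},
\]
on estimating each term trivially or integrating by parts twice. By \eqref{weyl},
uniformly in $T$,
\[
\widehat{F^*}(\xi)\ll\sum_{m\ge1}\frac{m^{-1/2}}{1+(m-|\xi|)^2}\ll(1+|\xi|)^{-1/2},
\]
as one sees by splitting the sum at $m=|\xi|/2$. Consequently
\[
\int_{|\xi|\le e^T}|\widehat F(\xi)|^2\,d\xi
\ll1+\int_0^{e^T}\frac{d\xi}{1+\xi}\ll T.
\]
Together with \eqref{high}, this is the required bound. \qed

\section{Integrated remainders}

It remains to prove Theorem~\ref{integrated}. Now $\Gamma$ is cocompact, so
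$\Phi=0$. For bounded $s$, the remainder $E$ is bounded uniformly in $z,w$, so the
$G_i$ are locally bounded. We claim that
\begin{equation}\label{uniform}
G_i(s)=P_i(s)+o(1)\qquad(s\to\infty),
\end{equation}
where $P_i$ is a uniform limit of real trigonometric polynomials.

The claim implies the theorem. It shows that $G_i$ takes values in a compact
interval $K$, and that each power of $G_i$ has a mean value. By Weierstrass'
theorem, so does $f(G_i)$ for every $f\in C(K)$. This mean is a positive normalized
functional, hence is given by a probability measure on $K$. That measure is the
limiting distribution, and $f(x)=x^n$ identifies its moments.

To prove \eqref{uniform}, note that by Lemma~\ref{transform} there is
$c(t)\ll t^{-3/2}$ with $I(s,t)=c(t)+O(e^{-2s}t^{-3/2})$. Unfolding and the defining
property of the Selberg--Harish-Chandra transform give
$\int_{\Gamma\backslash\HH}N(s,z,w)u_j(w)\,dA(w)=h_s(t_j)u_j(z)$.
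By Parseval's identity, for $i=1,2$,
\[
G_i=\sum_{j\text{ small}}e^{-s}\big(h_s(t_j)-m_j(s)\big)^2a_j
+\sum_{t_j>0}e^{-s}h_s(t_j)^2a_j,
\]
where $a_j=|u_j(z)|^2$ for $i=1$ and $a_j=1$ for $i=2$. In both cases
$\sum_{t_j>0}a_jt_j^{-3}<\infty$, by \eqref{weyl} and by Weyl's bound
$\#\{j:|t_j|\le T\}\ll T^2$ respectively. In view of \eqref{small}, we obtain
\eqref{uniform} with the uniformly convergent series
\[
P_i(s)=\sum_{t_j>0}a_j\big(2\Re(c(t_j)e^{ist_j})\big)^2.
\]

For $G_3$ take $w=z$. Lemma~\ref{transform} and one integration by parts give, for
$s\ge1$ and $t>0$,
\[
\int_1^sh_x(t)\,dx=2\Re\frac{c(t)e^{s(1/2+it)}}{1/2+it}+O(t^{-5/2}).
\]
By \eqref{weyl} we have $\sum_{t_j>0}b_jt_j^{-5/2}<\infty$, so the series
$\sum_jb_j\int_1^sh_x(t_j)\,dx$ converges locally uniformly on $[1,\infty)$.
It vanishes at $s=1$, and by \eqref{weak} its distributional derivative on
$(1,\infty)$ is $N$. It therefore equals $\int_1^sN(x)\,dx$. Subtracting
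$\int_1^sM(x)\,dx$ and using \eqref{small}, we obtain \eqref{uniform} with the
uniformly convergent series
\[
P_3(s)=2\Re\sum_{t_j>0}\frac{c(t_j)b_j}{1/2+it_j}\,e^{ist_j}.
\]
The proof of Theorem~\ref{integrated} is complete. \qed

\begin{thebibliography}{99}

\bibitem{ANS} A. Akbary, N. Ng, and M. Shahabi, \emph{Limiting distributions of the
classical error terms of prime number theory}, Q. J. Math. \textbf{65} (2014), 743--780.

\bibitem{Ch} F. Chamizo, \emph{Some applications of large sieve in Riemann surfaces},
Acta Arith. \textbf{77} (1996), 315--337.

\bibitem{CCLR} D. Chatzakos, G. Cherubini, S. Lester, and M. S. Risager,
\emph{The hyperbolic circle problem over Heegner points}, arXiv:2506.13883.

\bibitem{CD} D. Chatzakos and P. Dimakis, \emph{Square root cancellation in the
hyperbolic lattice counting problem over cocompact groups}, arXiv:2609.33829.

\bibitem{C} G. Cherubini, \emph{Almost periodic functions and hyperbolic counting},
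Int. J. Number Theory \textbf{14} (2018). Numbering as in arXiv:1610.05928.

\bibitem{FS} J. J. F. Fournier and J. Stewart, \emph{Amalgams of $L^p$ and $\ell^q$},
Bull. Amer. Math. Soc. (N.S.) \textbf{13} (1985), 1--21.

\bibitem{HB} D. R. Heath-Brown, \emph{The distribution and moments of the error term
in the Dirichlet divisor problem}, Acta Arith. \textbf{60} (1992), 389--415.

\bibitem{H} F. Holland, \emph{Harmonic analysis on amalgams of $L^p$ and $\ell^q$},
J. London Math. Soc. (2) \textbf{10} (1975), 295--305.

\bibitem{I} H. Iwaniec, \emph{Spectral methods of automorphic forms}, 2nd ed.,
Grad. Stud. Math. 53, Amer. Math. Soc., 2002.

\bibitem{PR} R. Phillips and Z. Rudnick, \emph{The circle problem in the hyperbolic
plane}, J. Funct. Anal. \textbf{121} (1994), 78--116.

\bibitem{RS} M. Rubinstein and P. Sarnak, \emph{Chebyshev's bias},
Experiment. Math. \textbf{3} (1994), 173--197.

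\bibitem{T} E. C. Titchmarsh, \emph{The theory of the Riemann zeta-function},
2nd ed., Oxford Univ. Press, 1986.

\bibitem{W} A. Wintner, \emph{On the asymptotic distribution of the remainder term of
the prime-number theorem}, Amer. J. Math. \textbf{57} (1935), 534--538.

\bibitem{Z} A. Zygmund, \emph{Trigonometric series}, Vol. I, 2nd ed.,
Cambridge Univ. Press, 1959.

\end{thebibliography}

\end{document}
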